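\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}
\DeclareMathOperator{\au}{au}

\begin{document}

\title[Polynomial pentagonal identities]{A Telescoping Proof of the
Berkovich--Garvan\\ Polynomial Pentagonal Identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berkovich and Garvan obtained an infinite family of polynomial analogues of
Euler's pentagonal number theorem from Dyson's adjoint of a partition. We prove
the whole family by one telescoping sum, which comes from two applications of
the $q$-Pascal rule. The argument needs no partitions, bijections or summation
theorems, and it treats all values of the parameters at once. One half of the
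same sum gives the generating function for partitions with bounds on the
largest part and the rank.
\end{abstract}

\maketitle

\section{Introduction}

Write $(q)_k=(1-q)(1-q^2)\cdots(1-q^k)$. One of the oldest results in the theory
of partitions is Euler's pentagonal number theorem
\begin{equation}\label{euler}
\frac{1}{(q)_\infty}\sum_{j=-\infty}^{\infty}(-1)^jq^{\frac{j(3j-1)}2}=1.
\end{equation}
Its polynomial analogues involve the $q$-binomial coefficients. For integers
$a$, $b$ we put
\begin{equation}\label{defB}
B(a,b)=\qbin{a+b}{a}=
\begin{cases}
\dfrac{(q)_{a+b}}{(q)_a(q)_b},&\text{if $a,b\ge0$,}\\[2mm]
0,&\text{otherwise.}
\end{cases}
\end{equation}
In 1917 Schur \cite{S} found that for $L\ge0$
\begin{equation}\label{schur}
\sum_{j=-\infty}^{\infty}(-1)^jq^{\frac{j(3j-1)}2}
\qbin{2L}{L+\fl{\frac{3j}2}}=1,
\end{equation}
which turns into \eqref{euler} as $L\to\infty$.

Half a century later Dyson \cite{D} explained \eqref{euler} by means of the
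\emph{rank} of a partition (largest part minus number of parts) and a
transformation that he called the \emph{adjoint}. By following the largest part
through Dyson's argument, Berkovich and Garvan \cite[(1.30)]{BG} placed
\eqref{schur} in an infinite family. Their main result states that for $L\ge0$,
$n\ge1$ and $\sigma\in\{-1,0,1\}$
\begin{equation}\label{BG}
\sum_{j=-\infty}^{\infty}(-1)^jq^{\frac{j(3j-1)}2+\sigma j}
\qbin{2L+\sigma-\au(n,j)}{L+\sigma+\fl{\frac{n+1}{n}j}}=1-\delta_{\sigma,-1},
\end{equation}
where $\delta$ is the Kronecker symbol and
\begin{equation}\label{au}
\au(1,j)=-j,\qquad
\au(n,j)=\sum_{k=1}^{n-2}\fl{\frac{j+k}{n}}\quad(n\ge2).
\end{equation}
Schur's identity is the case $n=2$, $\sigma=0$.

The proof in \cite{BG} introduces generating functions for partitions with
bounded rank and largest part. Conjugation and the adjoint lead to two
functional equations for them. These are iterated according to two periodic
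schemes, and the resulting one-sided sums are joined in a different way for each
$\sigma$, with a correction term when $\sigma=-1$.

Other proofs are known for $n=1$. After $q\to1/q$ this case is equivalent to an
identity proved by Ekhad and Zeilberger \cite{EZ}. Warnaar \cite{W} deduced it
from a cubic summation formula, and Cigler \cite{C1,C2} obtained it from
recurrences for $q$-Fibonacci polynomials. For extensions of this case and for
related finite identities see Guo and Zeng \cite{GZ} and Liu \cite{L}. We know
of no proof for general $n$ other than the original one.

Here we verify directly that the left side of \eqref{BG} does not depend on
$L$. The verification uses so little about $\fl{j/n}$ that we may as well
replace it by a general sequence.

\begin{theorem}
Let $(c_j)_{j\in\mathbb Z}$ be a sequence of integers such that
\begin{equation}\label{cond}
c_{-1}=-1,\qquad c_0=0,\qquad c_j-c_{j-1}\in\{0,1\}\quad\text{for all $j$.}
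\end{equation}
Then for $L\ge0$ and $\sigma\in\{-1,0,1\}$
\begin{equation}\label{main}
\sum_{j=-\infty}^{\infty}(-1)^jq^{\frac{j(3j-1)}2+\sigma j}
B(L+\sigma+j+c_j,\;L+1-2j+c_{j-1})=1-\delta_{\sigma,-1}.
\end{equation}
\end{theorem}

Identity \eqref{BG} is the case $c_j=\fl{j/n}$. The freedom in the choice of
$c_j$ is implicit in \cite{BG}, where a binary tree of iteration schemes is
pointed out and certain periodic branches are written down. Our contribution is
the proof. Its ingredients are classical: the use of the $q$-Pascal rule for
identities of this kind goes back to Schur, and certifying a constant sum by a
telescoping companion is the method of Wilf and Zeilberger \cite{WZ}.

The complete proof of \eqref{main} and \eqref{BG} is in \S2. In \S3, which is
not needed for that proof, we recover the bounded rank formulas of \cite{BG} and
explain how the two approaches are related. Two questions are raised in \S4.

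\section{The polynomial identities by telescoping}

For all integers $a$, $b$ with $(a,b)\ne(0,0)$ we have the $q$-Pascal rule in
its two forms
\begin{equation}\label{pascal}
B(a,b)=q^aB(a,b-1)+B(a-1,b)=q^bB(a-1,b)+B(a,b-1).
\end{equation}
For $a,b>0$ the first form amounts to $1-q^{a+b}=q^a(1-q^b)+(1-q^a)$, and
otherwise its two sides are both $0$ or both $1$. The second form follows from
$B(a,b)=B(b,a)$.

\begin{lemma}
Let $\{r,s\}=\{1,2\}$. If $a\ge r$ or $b\ge s$, then
\begin{equation}\label{key}
B(a,b)-B(a-1,b-1)=q^bB(a-r,b)+q^aB(a,b-s).
\end{equation}
\end{lemma}

\begin{proof}
By symmetry we may take $r=2$, $s=1$. Then neither $(a,b)$ nor $(a-1,b)$ is
$(0,0)$, and the two forms of \eqref{pascal} give in turn
\begin{align*}
B(a,b)&=q^aB(a,b-1)+B(a-1,b)\\
&=q^aB(a,b-1)+q^bB(a-2,b)+B(a-1,b-1).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of the Theorem]
Denote the sum in \eqref{main} by $S_L=\sum_jw_jB(a_j,b_j)$, where
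\begin{equation}\label{abw}
\begin{gathered}
w_j=(-1)^jq^{\frac{j(3j-1)}2+\sigma j},\\
a_j=L+\sigma+j+c_j,\qquad b_j=L+1-2j+c_{j-1}.
\end{gathered}
\end{equation}
Since $c_j-c_{j-1}$ is $0$ or $1$,
\begin{equation}\label{steps}
\{a_j-a_{j-1},\;b_j-b_{j+1}\}=\{1,2\}.
\end{equation}
Thus $a_j$ is strictly increasing and $b_j$ is strictly decreasing, so that all
sums below are finite. Also $a_j-b_{j+1}=3j+1+\sigma$, which says that
\begin{equation}\label{weights}
w_jq^{a_j}=-w_{j+1}q^{b_{j+1}}.
\end{equation}

If $L=0$, then $a_{-1}=\sigma-2$ and $b_1=-1$ are negative. Only the term $j=0$
remains, and $S_0=B(\sigma,0)=1-\delta_{\sigma,-1}$.

Now let $L\ge1$. We have $a_{j-1}\ge a_0=L+\sigma\ge0$ when $j\ge1$, and
$b_{j+1}\ge b_1=L-1\ge0$ when $j\le0$. Hence for every $j$ the Lemma applies to
$(a_j,b_j)$ with $r=a_j-a_{j-1}$ and $s=b_j-b_{j+1}$. Put
$G_j=w_jq^{b_j}B(a_{j-1},b_j)$. By \eqref{key} and \eqref{weights},
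\begin{equation}\label{tele}
\begin{split}
w_j\bigl(B(a_j,b_j)&-B(a_j-1,b_j-1)\bigr)\\
&=w_jq^{b_j}B(a_{j-1},b_j)+w_jq^{a_j}B(a_j,b_{j+1})=G_j-G_{j+1}.
\end{split}
\end{equation}
Summing over $j$ gives $S_L-S_{L-1}=0$.
\end{proof}

It remains to match the notation of \eqref{BG}. The sequence $c_j=\fl{j/n}$
satisfies \eqref{cond}, and
\begin{equation}\label{auc}
\au(n,j)=j-1-c_j-c_{j-1}.
\end{equation}
This is immediate for $n=1$. For $n\ge2$ it is Hermite's identity
$\sum_{k=0}^{n-1}\fl{(j+k)/n}=j$, in which the terms $k=0$ and $k=n-1$ are $c_j$
and $1+c_{j-1}$. Therefore
\begin{equation}
a_j=L+\sigma+\fl{\tfrac{n+1}{n}j},\qquad a_j+b_j=2L+\sigma-\au(n,j),
\end{equation}
and \eqref{main} becomes \eqref{BG}. Nothing is lost by the restriction
$L\ge0$: for $L<0$ both $a_{-1}$ and $b_0=L$ are negative, so every term
vanishes.

As an illustration take $n=3$, $\sigma=0$, $L=2$. Then
\[
S_2=-q^2B(0,4)+B(2,2)-qB(3,1),
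\]
and the only nonzero $G_j$ are $G_0=q^2$ and $G_1=-q^2-q^3-q^4$. In passing from
$S_1$ to $S_2$ the three terms change by $-G_0$, $G_0-G_1$ and $G_1$,
respectively.

\section{Partitions with bounded rank and largest part}

Let $Q_m^L(q)$ be the generating function for nonempty partitions with rank
$\ge m$ and largest part $\le L$. Summing \eqref{tele} over $j\ge1$ only, we
obtain a formula for it.

\begin{proposition}
Let $c_0=0$ and $c_j-c_{j-1}\in\{0,1\}$ for $j\ge1$. Then for $L\ge0$ and
$m\ge-1$
\begin{multline}\label{rank}
\delta_{m,-1}+Q_m^L(q)\\
=\sum_{j\ge1}(-1)^{j-1}q^{\frac{j(3j-1)}2+mj}
B(L+j+c_j,\;L-m+1-2j+c_{j-1}).
\end{multline}
\end{proposition}

\begin{proof}
Use the notation \eqref{abw} with $\sigma$ replaced by $m$ and $L$ by $L-m$.
Relations \eqref{steps} and \eqref{weights} still hold for $j\ge1$, and now
$a_0=L$, $b_1=L-m-1$. The right side of \eqref{rank} is
$R_L=-\sum_{j\ge1}w_jB(a_j,b_j)$.

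If $L=0$, every term vanishes, except that the term $j=1$ equals $1$ when
$m=-1$. So $R_0=\delta_{m,-1}$, while $Q_m^0(q)=0$.

If $L\ge1$, then $a_{j-1}\ge a_0\ge0$ for $j\ge1$. Hence \eqref{tele} holds for
these $j$, and
\begin{equation}\label{diff}
R_L-R_{L-1}=-G_1=q^LB(L,L-m-1).
\end{equation}
A partition with largest part exactly $L$ and rank $\ge m$ consists of one part
$L$ followed by at most $L-m-1$ parts, none exceeding $L$. Since $B(a,b)$ is the
generating function for partitions into at most $b$ parts, none exceeding $a$
\cite[Theorem 3.1]{A}, the right side of \eqref{diff} equals
$Q_m^L(q)-Q_m^{L-1}(q)$. Induction on $L$ completes the proof.
\end{proof}

The choices $c_j=j$, $0$, $\lceil j/2\rceil$, $\fl{j/2}$ in \eqref{rank} give
formulas (2.8)--(2.11) of \cite{BG}. By \eqref{auc}, the choice $c_j=\fl{j/n}$
gives their (2.20) and (2.23), and $c_j=j-\fl{j/n}$ gives their (2.21). Letting
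$L\to\infty$ we get Dyson's generating function \cite{D} for nonempty partitions
with rank $\ge m\ge0$, namely
\begin{equation}
\frac1{(q)_\infty}\sum_{j\ge1}(-1)^{j-1}q^{\frac{j(3j-1)}2+mj}.
\end{equation}

We can now say how \S2 is related to the original proof. The evaluation of
$Q_m^L(q)-Q_m^{L-1}(q)$ just used is (2.2) of \cite{BG}. Their functional
equations (2.5) and (2.7), which they derive from conjugation and the adjoint,
read
\begin{equation}\label{func}
Q_m^L(q)+q^{m+1}Q_{m+3}^{L+r}(q)=q^{m+1}B(L+r,L-m-1),\qquad m\ge0,
\end{equation}
with $r=2$ and $r=1$, respectively. The first difference of \eqref{func} with
respect to $L$ is $q^{m+1}$ times \eqref{key}, with $a=L+r$ and $b=L-m-1$.
Taking this difference removes the functions $Q_m^L(q)$ and leaves only the
$q$-Pascal rule. Moreover, \eqref{key} is symmetric in $a$ and $b$, so it serves
for positive and negative $j$ alike. This is why there are no one-sided sums to
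be joined in \S2, and why $\sigma=-1$ needs no separate treatment.

\section{Open questions}

For $n=1$ and $\sigma=0$, Cigler \cite{C2} evaluated the sums that arise from
\eqref{BG} when an extra factor $q^{kj}$, $k\le0$, is inserted and the
$q$-binomial coefficients are left unchanged. Such a factor destroys
\eqref{weights}. We do not know for which other sequences $c_j$ there is a
comparable evaluation.

Berkovich and Garvan \cite[\S5]{BG} also adapted the adjoint to $2$-modular
diagrams, and in this way proved Gauss's identity for
$\sum_{j\ge0}q^{j(j+1)/2}$. It would be interesting to find a counterpart of
\eqref{key} in that setting, and with it a family of polynomial analogues of
Gauss's identity indexed by sequences, as in \eqref{main}.

\end{document}
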